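# A first-moment proof that most boson states are almost maximally entangled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedland and Kemp showed that a random symmetric state has nearly maximal geometric entanglement. We give a short, self-contained proof. Its core is one application of Markov's inequality, using the area of a spherical cap and the orthogonality of distinct monomials. It needs no net, Lipschitz estimate, high moments or representation theory. It gives the theorem with its original constants and removes the assumption that the number of particles is large.

## 1. Introduction

Let $n\ge2$ and $m\ge1$. The space $S^m(\mathbb C^n)$ of symmetric tensors in $(\mathbb C^n)^{\otimes m}$ has dimension
$$d=\binom{m+n-1}{m}\ge m+1 .$$
A *boson state* is a unit vector $\Psi\in S^m(\mathbb C^n)$; its global phase plays no role. Its spectral norm and geometric measure of entanglement are
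$$\|\Psi\|_\infty=\max_{|v_1|=\dots=|v_m|=1}|\langle\Psi,v_1\otimes\dots\otimes v_m\rangle|\le1,\qquad E(\Psi)=-\log_2\|\Psi\|_\infty^2 .$$
Inner products are linear in the second argument. Probabilities refer to a uniformly distributed boson state.

Every boson state has $E(\Psi)\le\log_2d$ (see Remark 2). The main theorem of Friedland and Kemp says that most states come close to this bound.

**Theorem 1** ([FK, Theorem 1.2], with the range of $m$ extended). *For all $n\ge2$ and $m\ge1$,*
$$\mathbb P\Big(E(\Psi)\ge\log_2d-\log_2\log_2d-3\log_2n-1\Big)\ge1-d^{-n^3}.\tag{1}$$
*For $n=2$ and all $m\ge2$,*
$$\mathbb P\Big(E(\Psi)\ge\log_2m-\log_2\log_2m-3\Big)\ge1-\frac1{2m^{5/2}}.\tag{2}$$

In [FK], (1) is stated for $m$ sufficiently large in terms of $n$, and (2) for $m>42$.

### Previous work

Three methods have been used for bounds of this kind.

*Nets.* Following Gross, Flammia and Eisert [GFE], Friedland and Kemp combine a net, a Lipschitz estimate and a union bound. In the language of random holomorphic sections, Shiffman and Zelditch [ShZ] had obtained a bound of the same order with an unspecified constant. Feng and Zelditch [FZ] found the asymptotic mean and median of the supremum.

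*A random test point.* Kozhasov and Tonelli-Cueto [KT] use a Lipschitz estimate to show that a polynomial stays large on a ball around its maximizer, and then estimate the volume of that ball. This idea goes back at least to Salem and Zygmund [SaZ]. Their bound loses a constant factor in the exponent.

*High moments.* Dartois and McKenna [DM, Theorem 2.1(c)] prove that, for every integer $k\ge1$,
$$\|\Psi\|_\infty^{2k}\le\binom{km+n-1}{n-1}\int|\langle\Psi,u^{\otimes m}\rangle|^{2k}\,d\sigma(u).$$
Here and below, $\sigma$ is the uniform probability measure on the unit sphere of $\mathbb C^n$. Closely related arguments are due to Barvinok [Bar] and Harrow [H, §3]. Computing the expectation of the right side gives
$$\mathbb P\big(d\|\Psi\|_\infty^2\ge x\big)\le\binom{km+n-1}{n-1}\binom{d+k-1}{k}^{-1}\Big(\frac dx\Big)^k.\tag{3}$$
One then chooses $k$ and estimates the binomial coefficients. This is the simplest earlier route to the Friedland–Kemp theorem that I know.

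### What is new

We give a direct proof of the following inequality, from which Theorem 1 follows by substitution.

**Theorem 2.** *For all $n\ge2$, $m\ge1$ and real $x\ge2$,*
$$\mathbb P\big(d\|\Psi\|_\infty^2\ge x\big)\le(mx)^{n-1}e^{2-x}.$$

The idea is that the polynomial $\langle\Psi,u^{\otimes m}\rangle$ need not be shown to be large at every point near its maximizer. It is enough that it be large there in mean square, and this follows from Pythagoras' theorem.

Sections 2–4 contain the whole proof and rely on no result from the papers cited. Section 5 compares it with the earlier methods.

## 2. Two classical facts

Both facts are standard. We include their proofs for completeness.

**Cap formula.** *Let $Z$ be uniform on the unit sphere of $\mathbb C^N$, where $N\ge2$, and let $w$ be a fixed unit vector. Then*
$$\mathbb P\big(|\langle Z,w\rangle|^2\ge t\big)=(1-t)^{N-1}\qquad(0\le t<1).\tag{4}$$

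*Proof.* Take $w=e_1$ and $Z=g/|g|$, with $g$ a standard complex Gaussian vector. The $|g_j|^2$ are independent exponential variables of mean 1. With $\lambda=t/(1-t)$, the probability equals
$$\mathbb P\Big(|g_1|^2\ge\lambda\sum_{j\ge2}|g_j|^2\Big)=\prod_{j\ge2}\mathbb E\,e^{-\lambda|g_j|^2}=(1-t)^{N-1}.\qquad\square$$

**Banach's theorem** [Ban]. *For every boson state $\Psi$ there is a unit vector $v$ with $|\langle\Psi,v^{\otimes m}\rangle|=\|\Psi\|_\infty$.*

This is also the first step in [FK], [KT] and [DM]. The proof below is a version of a standard extremal argument; cf. [BS].

*Proof.* Put $M=\|\Psi\|_\infty$. The tuples of unit vectors attaining $M$ form a compact set. Choose one for which $s=v_1+\dots+v_m$ is longest. Replacing $v_j$ by $-v_j$ cannot lengthen $s$, so $\operatorname{Re}\langle v_j,s\rangle\ge1$ for every $j$.

Suppose two of the vectors differ, say $v_1\ne v_2$. Put $p=v_1+v_2$ and $q=v_1-v_2$. Then $\operatorname{Re}\langle p,s\rangle>0$ and $|p|^2+|q|^2=4$, so $0<|p|<2$. The bilinear form $B(y,z)=\langle\Psi,y\otimes z\otimes v_3\otimes\dots\otimes v_m\rangle$ is symmetric, so
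$$4M=|B(p,p)-B(q,q)|\le|B(p,p)|+M|q|^2 .$$
Hence $|B(p,p)|\ge M|p|^2$, and replacing both $v_1$ and $v_2$ by $p/|p|$ gives another tuple attaining $M$. Its sum $s+(2/|p|-1)p$ is longer than $s$, a contradiction. $\square$

## 3. Proof of Theorem 2

We may assume $x\le d$, since otherwise the event is empty. Write $a_+=\max(a,0)$, and define
$$Q(u)=d\,|\langle\Psi,u^{\otimes m}\rangle|^2,\qquad W=\int\big(Q(u)-(x-2)\big)_+\,d\sigma(u).$$

**Step 1: $W$ has small mean.** For each unit vector $u$, the tensor $u^{\otimes m}$ is a unit vector in $S^m(\mathbb C^n)$. By Fubini's theorem and (4) with $N=d$,
$$\mathbb E\,W=\int_{x-2}^{d}\Big(1-\frac yd\Big)^{d-1}dy=\Big(1-\frac{x-2}d\Big)^d\le e^{2-x}.$$

**Step 2: if $d\|\Psi\|_\infty^2\ge x$, then $W\ge(mx)^{1-n}$.** Fix such a $\Psi$. By Banach's theorem, we can choose orthonormal coordinates on $\mathbb C^n$ in which $Q(e_1)\ge x$. By (4) with $N=n$, the cap
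$$C=\Big\{u:\ |u|=1,\ \ |u_1|^2\ge1-\frac1{mx}\Big\}$$
has measure $\sigma(C)=(mx)^{1-n}$. On $C$ we have $|u_1|^{2m}\ge1-1/x$, by Bernoulli's inequality.

Both $C$ and $\sigma$ are invariant under changing the phase of any one coordinate. So distinct monomials in $u_1,\dots,u_n$ are orthogonal in $L^2(C,\sigma)$. The coefficient of $u_1^m$ in the polynomial $\langle\Psi,u^{\otimes m}\rangle$ is $\langle\Psi,e_1^{\otimes m}\rangle$. Keeping only this monomial gives
$$\int_CQ\,d\sigma\ \ge\ Q(e_1)\int_C|u_1|^{2m}\,d\sigma\ \ge\ (x-1)\,\sigma(C).\tag{5}$$
Therefore $W\ge\int_C\big(Q-(x-2)\big)\,d\sigma\ge\sigma(C)$, as claimed.

Markov's inequality now gives
$$\mathbb P\big(d\|\Psi\|_\infty^2\ge x\big)\le(mx)^{n-1}\,\mathbb E\,W\le(mx)^{n-1}e^{2-x}.\qquad\square$$

## 4. Proof of Theorem 1

If $x\le d$, then $mx\le d^2$. Also $e^2<8\le d^3$. So Theorem 2 gives
$$\mathbb P\big(E(\Psi)<\log_2d-\log_2x\big)=\mathbb P\big(d\|\Psi\|_\infty^2>x\big)\le d^{2n+1}e^{-x}.\tag{6}$$
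This holds for all $x\ge2$, because the probability is zero when $x>d$.

For (1), take $x=2n^3\log_2d$. Then $e^{-x}\le d^{-2n^3}$ and $2n+1\le n^3$, so the right side of (6) is at most $d^{-n^3}$.

For (2), take $x=8\log_2m$. Here $d=m+1>m$, so failure of the event in (2) implies the event in (6). Since $d^5\le(3m/2)^5\le8m^5$ and $8/\ln2>23/2$, the failure probability is at most
$$8m^5\cdot m^{-23/2}=\frac8{m^4}\cdot\frac1{m^{5/2}}\le\frac1{2m^{5/2}}\qquad(m\ge2).\qquad\square$$

## 5. Comparison and remarks

The table lists what each method needs after Banach's theorem.

| Method | Controlling the maximum | Input on the random state | Conclusion |
|---|---|---|---|
| Nets [FK] | Construct and count a net; Lipschitz bound for $u\mapsto u^{\otimes m}$ | Concentration inequality | Union bound and Stirling estimates, for large $m$ |
| Random point [KT] | Lipschitz bound relative to the supremum; volume estimate for geodesic balls | Sub-Gaussian estimate | Averaging, with a loss in the exponent |
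| Moments [DM] | Integral formula for the symmetrizer on $km$ tensor factors, by Wick's theorem or Schur's lemma | Moments of order $2k$ | Markov's inequality, choice of $k$, binomial estimates |
| This paper | Formula (4); orthogonality of monomials | Formula (4) again | Markov's inequality |

The moment method needs the exact $L^2$ structure of the polynomials of degree $km$. Our proof stays in degree $m$ and never computes the norm of a monomial.

The simplification also improves the bound in the regime of Theorem 1. For fixed $n$ and $x$ of order $\ln d$, Stirling's formula shows that the best $k$ in (3) gives a bound of order $\sqrt x\,(mx)^{n-1}e^{-x}$. Theorem 2 removes the factor $\sqrt x$.

Inequality (5) is a form of the classical sub-mean-value inequality, which is a familiar tool for bounding local suprema of random polynomials; see [GW] and [BK, §3.1]. The contribution here is to pair it with the excess $W$, so that a single expectation controls the global maximum.

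**Remark 1 (other exponents).** For any $b>0$, taking $x=(b+2n+1)\log_2d$ in (6) gives
$$\mathbb P\Big(E(\Psi)\ge\log_2d-\log_2\log_2d-\log_2(b+2n+1)\Big)\ge1-d^{-b}$$
for all $m\ge1$. This is an explicit form of [FK, Remark 1.3(2)].

Next fix $n$ and $\varepsilon>0$, and take $x=(1+\varepsilon)\ln d$ in Theorem 2. Since $m^{n-1}\le(n-1)!\,d$, the bound tends to zero as $m\to\infty$. So with probability tending to one,
$$E(\Psi)\ge\log_2d-\log_2\ln d-o(1).$$
This matches the asymptotic median found in [FZ].

**Remark 2 (the maximal value).** The companion bound $E(\Psi)\le\log_2d$ [FK, Theorem 1.1] is not used above. Here is its standard direct proof. Expanding $\Psi$ in the normalized symmetrized basis gives
$$\langle\Psi,u^{\otimes m}\rangle=\sum_{|\alpha|=m}a_\alpha\sqrt{m!/\alpha!}\;u^\alpha,\qquad\sum_\alpha|a_\alpha|^2=1 .$$
The length and direction of a standard complex Gaussian vector $g\in\mathbb C^n$ are independent, so
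$$\int|u^\alpha|^2\,d\sigma=\frac{\mathbb E|g^\alpha|^2}{\mathbb E|g|^{2m}}=\frac{\alpha!\,(n-1)!}{(m+n-1)!}.$$
By orthogonality of monomials, $\int Q\,d\sigma=1$. Hence $d\|\Psi\|_\infty^2\ge1$.

**Remark 3 (a correction).** Lemma 3.7 in the arXiv version of [FK] bounds the probability in (4) by $e^{-(2N-1)t}$. This bound is false: for $N=2$ and $t=1/2$, the probability is $1/2>e^{-3/2}$. Our proof does not use that lemma, and it shows that the constants in the Friedland–Kemp theorem are nevertheless valid.
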